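\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
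\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{Minimal Instanton Numbers of Principal Higgs Bundles on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least instanton number of a semistable principal Higgs bundle on a projective surface, for an arbitrary simple structure group and a prescribed 't~Hooft flux. We prove a Bogomolov inequality whose constant is read off from the Brauer classes of the flux. Using the period--index theorem, we show that this constant is optimal for every surface, group and flux, and that the minimum is eventually a quadratic quasi-polynomial in the twist. When the Picard group is generated by an effective ample class, we compute the minimum for all algebraic fluxes and all positive twists. We deduce the complete list of Chern classes of semistable Higgs sheaves on these surfaces, and of semistable co-Higgs sheaves on $\PP^2$.
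\end{abstract}
\maketitle

\section{Introduction}

Vafa--Witten \cite{VW94} attach a partition function to a four-manifold, a compact gauge group and an 't~Hooft flux. Up to an overall shift, its exponents are the instanton numbers of the solutions of their equations. On a complex projective surface $X$, the solutions are described by Higgs bundles whose fields take values in the canonical bundle; see Tanaka \cite{Tan14} and Tanaka--Thomas \cite{TT20} for unitary groups. An anti-self-dual connection has nonnegative instanton number, but a solution with nonzero Higgs field need not. So the first question about such a series is where it can begin: \emph{for a given group and flux, what is the least instanton number?}

For vector bundles, this is the Higgs counterpart of the existence problem for semistable sheaves, which Dr\'ezet--Le~Potier \cite{DLP85} solved on $\PP^2$. For surfaces of general type, sharp results on the latter problem are scarce; see Schmidt--Sung \cite{SS18} for rank two on surfaces in $\PP^3$. We will see that the Higgs problem has a uniform answer in terms of root systems.

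We work over $\mathbb C$. Let $X$ be a smooth projective surface, $H$ an ample divisor and $\cL$ a line bundle. Degrees are taken with respect to $H$. Let $G$ be a connected algebraic group with simple Lie algebra $\fg$ and dual Coxeter number $h^\vee$. Reductions of structure group are only required to be defined outside a finite subset of $X$.

\begin{definition}
An $\cL$-valued \emph{$G$-Higgs bundle} is a principal $G$-bundle $E$ with a section $\theta$ of $\ad E\otimes\cL$. It is \emph{semistable} (resp.\ \emph{stable}) if $\deg\ad E_P\le0$ (resp.\ $<0$) for every reduction $E_P$ to a maximal parabolic subgroup such that $\theta$ lies in $\ad E_P\otimes \cL$. Its \emph{instanton number} is
\[
k(E)=\frac{c_2(\ad E)}{2h^\vee}.
\]
Its \emph{flux} $w(E)\in H^2(X,\pi_1G)$ is the obstruction to lifting $E$ to the universal cover of $G$. We write $\kappa(\cL,w)$ for the infimum of $k(E)$ over all semistable $\cL$-valued $G$-Higgs bundles of flux $w$.
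\end{definition}

Let $I$ be the set of nodes of the Dynkin diagram. Denote the fundamental weights by $\varpi_i$ and the fundamental coweights by $\omega_i$, and put $\rho=\sum_{i\in I}\omega_i$. We normalize the invariant norm so that short coroots have square length $2$. Each $\varpi_i$ induces a homomorphism $\pi_1G\to\Q/\Z$.

\begin{definition}
Let $J(w)$ be the set of nodes $i$ for which $\varpi_i(w)\in H^2(X,\Q/\Z)$ comes from $\NS(X)_\Q$, or equivalently vanishes in the Brauer group $\Br(X)$. We put
\[
\rho_w=\sum_{i\in J(w)}\omega_i ,
\]
and we call $w$ \emph{algebraic} if $J(w)=I$.
\end{definition}

Our first result needs no hypothesis on the surface, the group or the flux.

\begin{theorem}[see Theorem \ref{thm:inequality}, Theorem \ref{thm:quasi}]\label{thm:A}
Let $w\in H^2(X,\pi_1G)$.
\begin{enumerate}
\item If $\cL\cdot H\ge0$, then
\[
\kappa(\cL,w)\ge-\frac{(\cL\cdot H)^2}{2H^2}\,|\rho_w|^2 .
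\]
\item There are periodic functions $a,b:\Z\to\Q$ with $a\ge0$ such that, for $m\gg0$,
\[
\kappa(\cO(mH),w)=-\frac{H^2}{2}|\rho_w|^2\,m^2+a(m)\,m+b(m),
\]
and this value is attained by a stable Higgs bundle. In particular, the constant $|\rho_w|^2$ in (1) is optimal.
\end{enumerate}
\end{theorem}

For example, if $G=\PGL_r$ and the Brauer class of $w$ has order $e$, then $J(w)$ consists of the multiples of $e$, and $|\rho_w|^2=\frac{r}{12}(\frac{r^2}{e^2}-1)$.

We now assume that $\Pic(X)=\Z H$ and that $H$ is effective. The algebraic fluxes are then the classes $H\otimes\gamma$ with $\gamma\in\pi_1G$, and we can compute the minimum for every positive twist.

\begin{theorem}[see Theorem \ref{thm:exact}]\label{thm:B}
Let $m\ge1$ and $\gamma\in\pi_1G$. Let $\omega$ be the unique coweight which is zero or minuscule and is congruent to $m\rho-\gamma$ modulo coroots. Then
\[
\kappa(\cO(mH),H\otimes\gamma)=-\frac{H^2}{2}\,|m\rho-\omega|^2 .
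\]
\end{theorem}

By the Noether--Lefschetz theorem, this covers the Vafa--Witten case $\cL=K_X$ on a very general surface of degree $d\ge5$ in $\PP^3$. There the minimum is $-\frac d2|(d-4)\rho-\omega|^2$. For torsion-free sheaves, every value above the minimum also occurs, and the existence problem is solved completely.

\begin{theorem}[see Theorem \ref{thm:sheaves}, Theorem \ref{thm:coHiggs}]\label{thm:C}
Let $r\ge2$, $m\ge1$ and $c\in\Z$. Define $0\le j<r$ by $j\equiv c+m\binom r2 \pmod r$.
\begin{enumerate}
\item A Gieseker semistable $\cO(mH)$-valued Higgs sheaf of rank $r$ with Chern classes $c_1=cH$ and $c_2\in\Z$ exists if and only if
\begin{equation}\label{eq:main}
2rc_2-(r-1)c_1^2\ \ge\ \Bigl(j(r-j)(mr-1)-\frac{m^2r^2(r^2-1)}{12}\Bigr)H^2 .
\end{equation}
\item On $\PP^2$, a Gieseker semistable co-Higgs sheaf with these invariants exists if and only if \eqref{eq:main} holds with $m=1$.
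\end{enumerate}
\end{theorem}

On an arbitrary surface, Theorem \ref{thm:any surface} gives the corresponding list for every first Chern class when $m\gg0$.

\begin{remark}
Outside the setting of Theorem \ref{thm:B}, we do not obtain closed formulas for $a$ and $b$, nor the minimum for small $m$. The sheaves in Theorem \ref{thm:C} are locally free at the minimal value of $c_2$. We do not decide which larger values are realized by locally free sheaves.
\end{remark}

We turn to earlier work. The closest result is due to Su--Wang \cite[\S\S3--4]{SW24}. They treat Higgs sheaves of rank $r$ for which $c_1+\binom r2c_1(\cL)$ is divisible by $r$, and find the least $c_2$. In our setting this is the case $j=0$ of \eqref{eq:main}. Their lower bound combines Bogomolov's inequality and the Hodge index theorem with a bound on the gaps between Harder--Narasimhan slopes, which on curves goes back to Nitsure \cite{Nit91}. Lemmas \ref{lem:bogomolov} and \ref{lem:gap} carry that argument over to principal bundles. The argument by itself does not see the flux. Our contribution is the dependence on the flux, through its Brauer classes in the leading term and through a minuscule coweight in the lower terms, together with the constructions that attain the bounds.

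For $X=\PP^2$ and $m=1$, Higgs sheaves are two-dimensional sheaves on $\PP^3$. The term $j(r-j)(r-1)$ then corresponds to the correction in the genus bound of Gruson--Peskine \cite{GP78}, and the bound for sheaves on $\PP^3$ is known; see Macr\`i--Schmidt \cite{MS20} and Schmidt \cite{Sch21}. Co-Higgs bundles were introduced by Hitchin \cite{Hit11}, and Rayan \cite{Ray14} constructed families of rank two on $\PP^2$. Our extremal objects for algebraic flux are surface analogues of the origin of the Hitchin section \cite{Hit92} and of its Hecke transforms, studied on curves by Hausel--Hitchin \cite{HH22}. The Brauer classes $\varpi_i(w)$ are the classes of the Tits algebras \cite{Tit71}. Their relation to isotropy over function fields of surfaces is studied in \cite{CGP04}.

The paper has four further sections. Section 2 proves the general inequality. Section 3 constructs Higgs bundles of prescribed flux and completes the proof of Theorem \ref{thm:A}. Section 4 treats surfaces with cyclic Picard group, and Section 5 contains the applications to sheaves.

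\section{Fluxes and Parabolic Reductions}

In this section, we bound the instanton number in terms of the canonical reduction. The Higgs field restricts the slopes of this reduction, and the flux restricts its type.

\begin{notation}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. Let $\Lambda$ be the coroot lattice, so that $\pi_1G=X_*(T)/\Lambda$. The inner product on $\fa=X_*(T)\otimes\mathbb R$ is
\begin{equation}\label{eq:killing}
(x,y)=\frac1{2h^\vee}\sum_{\alpha}\langle\alpha,x\rangle\langle\alpha,y\rangle ,
\end{equation}
where the sum is over all roots. Since $\fg$ is simple, $(\omega_i,\omega_j)>0$ and $\langle\varpi_i,\omega_j\rangle>0$ for all $i,j$. For $J\subset I$, let $P_J\supset B$ be the parabolic subgroup whose Levi subgroup $M_J\supset T$ has simple roots $\alpha_i$, $i\notin J$. We abbreviate $P_{\{i\}}$ to $P_i$, with Lie algebra $\fp_i$. The slope of a torsion-free sheaf is $\mu(\cF)=c_1(\cF)\cdot H/(H^2\rk\cF)$.
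\end{notation}

\subsection{Slope Vectors}

A principal bundle $Q$ under a connected reductive group $M$ has a characteristic class $w(Q)\in H^2(X,\pi_1M)$. It is functorial in $M$ and equals $c_1$ for $M=\mathbb G_m$. We write $Q(V)$ for the vector bundle associated with a representation $V$.

Let $Q$ be an $M_J$-bundle and $Q_G$ the induced $G$-bundle. Define $\nu(Q)\in\NS(X)_\Q\otimes\sum_{i\in J}\Q\omega_i$ by
\[
\langle\chi,\nu(Q)\rangle=c_1(Q(\chi))\qquad\text{for all characters $\chi$ of $M_J$}.
\]
The \emph{slope vector} of $Q$ is $\mu(Q)=\nu(Q)\cdot H/H^2\in\fa$. If $V$ is irreducible and $\beta$ is any of its weights, then $Q(V)$ has slope $\langle\beta,\mu(Q)\rangle$. For $i\in J$, the character $\det\fp_i$ is a positive multiple of $\varpi_i$. Hence
\begin{equation}\label{eq:degree}
\deg Q(\fp_i)\ \text{ is a positive multiple of }\ \langle\varpi_i,\mu(Q)\rangle .
\end{equation}

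We use four standard results.
\begin{itemize}
\item[(F1)] A principal bundle with reductive structure group on the complement of a finite subset of $X$ extends to $X$ \cite[Th\'eor\`eme 6.13]{CS79}. Thus a reduction of $E$ to $P_J$ determines an $M_J$-bundle on all of $X$, which we call its \emph{Levi bundle}.
\item[(F2)] Every $G$-bundle has a \emph{canonical reduction} to some $P_J$, where $J$ may be empty. Its Levi bundle $Q$ is semistable, and $\langle\alpha_i,\mu(Q)\rangle>0$ for all $i\in J$ \cite{AAB02}.
\item[(F3)] If $Q$ is semistable and $V$ is irreducible, then $Q(V)$ is slope semistable \cite[Theorem 3.18]{RR84}.
\item[(F4)] A slope semistable sheaf $\cF$ satisfies $\ch_2(\cF)\le\frac12H^2\rk(\cF)\,\mu(\cF)^2$. This is Bogomolov's inequality \cite[Theorem 3.4.1]{HL10} combined with the Hodge index theorem. The difference of the two sides is unchanged when $\cF$ is twisted by $\cO(H)$.
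\end{itemize}

\begin{lemma}\label{lem:flux}
Let $E$ have flux $w$, and let $Q$ be the Levi bundle of a reduction of $E$ to $P_J$. Then $Q_G$ has flux $w$. For $i\in J$, the class $\langle\varpi_i,\nu(Q)\rangle\in\NS(X)_\Q$ maps to $\varpi_i(w)\in H^2(X,\Q/\Z)$. In particular, $J\subset J(w)$.
\end{lemma}

\begin{proof}
The inclusion $M_J\subset P_J$ is a homotopy equivalence, so $E$ and $Q_G$ are topologically isomorphic outside a finite set. Removing a finite set from $X$ does not change $H^2$. Hence $w(Q)$ maps to $w$.

For $i\in J$, the weight $\varpi_i$ vanishes on the coroots of $M_J$. It therefore defines a homomorphism $\pi_1M_J\to\Q$ which lifts $\varpi_i:\pi_1G\to\Q/\Z$. A positive multiple of $\varpi_i$ is a character of $M_J$, so $\varpi_i(w(Q))=\langle\varpi_i,\nu(Q)\rangle$ in $H^2(X,\Q)$. We conclude by reducing the coefficients modulo $\Z$.
\end{proof}

\subsection{The Inequality}

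\begin{lemma}\label{lem:bogomolov}
If a reduction of $E$ to $P_J$ has semistable Levi bundle $Q$, then
\[
k(E)\ \ge\ k(Q_G)\ \ge\ -\frac{H^2}{2}|\mu(Q)|^2 .
\]
\end{lemma}

\begin{proof}
Choose a composition series of the $P_J$-module $\fg$. Its factors $V_s$ are irreducible $M_J$-modules. The induced filtration of $\ad E$ extends over $X$ to a filtration with torsion-free factors $\cF_s$, and $\cF_s^{\vee\vee}=Q(V_s)$. Thus $\ch_2(\cF_s)\le\ch_2(Q(V_s))$. By (F3), (F4) and \eqref{eq:killing},
\[
\ch_2(\ad E)\le\ch_2(\ad Q_G)\le\frac{H^2}{2}\sum_\alpha\langle\alpha,\mu(Q)\rangle^2=h^\vee H^2|\mu(Q)|^2 .
\]
An adjoint bundle has $c_1=0$, so $c_2=-\ch_2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $(E,\theta)$ be semistable. Let $E_{P_J}$ be the canonical reduction of $E$, and $\mu$ the slope vector of its Levi bundle. For each $i\in J$, the image of $\theta$ in $E_{P_J}(\fg/\fp_i)\otimes\cL$ is nonzero, and
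\[
0<\langle\alpha_i,\mu\rangle\le\mu(\cL).
\]
\end{lemma}

\begin{proof}
The vector $\mu$ is dominant and nonzero, so $\langle\varpi_i,\mu\rangle>0$. By \eqref{eq:degree} and semistability, $\theta$ does not lie in $E_{P_J}(\fp_i)\otimes\cL$. This is the first assertion.

It follows that $Q(V)\otimes\cL$ has a nonzero section for some composition factor $V$ of $\fg/\fp_i$, where $Q$ is the Levi bundle. Let $-\beta$ be a weight of $V$. Then $\beta$ is a positive root in which $\alpha_i$ occurs, so $\langle\alpha_i,\mu\rangle\le\langle\beta,\mu\rangle$. By (F3), the slope $\mu(\cL)-\langle\beta,\mu\rangle$ of $Q(V)\otimes\cL$ is nonnegative.
\end{proof}

\begin{theorem}\label{thm:inequality}
Assume that $\cL\cdot H\ge0$. Every semistable $\cL$-valued $G$-Higgs bundle $(E,\theta)$ of flux $w$ satisfies
\[
k(E)\ge-\frac{(\cL\cdot H)^2}{2H^2}|\rho_w|^2 .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:flux} and \ref{lem:gap}, the slope vector of the canonical reduction is $\mu=\sum_{i\in J(w)}x_i\omega_i$ with $0\le x_i\le\mu(\cL)$. The products $(\omega_i,\omega_j)$ are positive, so $|\mu|\le\mu(\cL)|\rho_w|$. Now apply Lemma \ref{lem:bogomolov}.
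\end{proof}

\section{Higgs Bundles with Prescribed Flux}

Throughout this section we fix $w\in H^2(X,\pi_1G)$, and we put $J=J(w)$ and $M=M_J$. By Lemma \ref{lem:flux}, a bundle of flux $w$ has no reduction to a parabolic subgroup smaller than $P_J$. We first show that $P_J$ itself does occur.

\subsection{Existence of Levi Bundles}

The period--index theorem of de Jong \cite{dJ04} states that the index of a Brauer class over the function field $K=\mathbb C(X)$ equals its order. The next lemma is a known consequence, and we recall the proof. For twisted sheaves we refer to \cite{Lie08}.

\begin{lemma}\label{lem:PGL}
Every class $u\in H^2(X,\Z/e)$ is the flux of a $\PGL_e$-bundle.
\end{lemma}

\begin{proof}
Consider the Kummer sequence
\[
0\to\Pic(X)/e\to H^2(X,\Z/e)\to\Br(X)[e]\to0 ,
\]
and let $\xi$ be the image of $u$. The index of $\xi$ over $K$ divides $e$, so there is a coherent $\xi$-twisted sheaf of generic rank $e$. Its double dual $\mathcal V$ is locally free, and the flux of $\PP(\mathcal V)$ has the form $u+[C]$ with $[C]\in\Pic(X)/e$. After adding a large multiple of $eH$, we may take $C$ to be a smooth connected curve.

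Since $\Br(C)=0$, the restriction $\mathcal V|_C$ has a twisted line bundle as a quotient. The kernel $\mathcal V'$ of the map from $\mathcal V$ to this quotient is locally free, and $\det\mathcal V'=(\det\mathcal V)(-C)$. Hence $\PP(\mathcal V')$ has flux $u$.
\end{proof}

\begin{proposition}\label{prop:levi}
There is an $M$-bundle $Q$ on $X$ such that $Q_G$ has flux $w$.
\end{proposition}

\begin{proof}
We first choose the characteristic class of $Q$. The kernel of $\pi_1M\to\pi_1G$ has basis $\alpha_i^\vee$, $i\in J$, which is dual to the $\varpi_i$, $i\in J$. So there is an exact sequence
\[
0\to\pi_1M\to\pi_1G\oplus\Q^J\to(\Q/\Z)^J\to0,
\]
whose last map is $(\gamma,x)\mapsto(\varpi_i(\gamma)-x_i)_i$. By the definition of $J$, each $\varpi_i(w)$ with $i\in J$ lifts to $\NS(X)_\Q$. The long exact sequence gives a lift $\widetilde w\in H^2(X,\pi_1M)$ of $w$ with $\varpi_i(\widetilde w)\in\NS(X)_\Q$ for all $i\in J$.

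Next we realize the image of $\widetilde w$ for the group $\overline M=M_{\mathrm{ad}}\times M/[M,M]$. For a character $\chi$ of $M$, the class $\chi(\widetilde w)\in H^2(X,\Z)$ has type $(1,1)$, so it is the class of a line bundle. This takes care of the torus $M/[M,M]$.

If $\varpi_i$ lies in the root lattice, then it vanishes on $\pi_1G$, and $i\in J$. In the numbering of \cite{Bou68}, the remaining nodes are the following:
\begin{itemize}
\item all nodes for $A_n$, the node $n$ for $B_n$, and the odd nodes for $C_n$;
\item the odd nodes together with $n-1$ and $n$ for $D_n$;
\item the nodes $1,3,5,6$ for $E_6$, the nodes $2,5,7$ for $E_7$, and none for $E_8$, $F_4$, $G_2$.
\end{itemize}
In each case they span a disjoint union of diagrams of type $A$. Hence $M_{\mathrm{ad}}$ is a product of groups $\PGL_e$, and Lemma \ref{lem:PGL} applies to each factor. We obtain an $\overline M$-bundle $\overline Q$ whose class is the image of $\widetilde w$.

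Finally, $M\to\overline M$ is an isogeny with finite central kernel $F$. The sequence $0\to\pi_1M\to\pi_1\overline M\to F\to0$ gives an exact sequence
\[
H^1(X,F)\xrightarrow{\ \partial\ }H^2(X,\pi_1M)\to H^2(X,\pi_1\overline M)\to H^2(X,F).
\]
The obstruction to lifting $\overline Q$ to $M$ is the image of $w(\overline Q)$ in $H^2(X,F)$, which is zero. For a lift $Q$, the difference $w(Q)-\widetilde w$ lies in the image of $\partial$. Twisting $Q$ by an $F$-torsor $\zeta$ changes $w(Q)$ by $\pm\partial\zeta$, so we can arrange that $w(Q)=\widetilde w$.
\end{proof}

\subsection{Chains}

For $i\in J$, let $V_i\subset\fg$ be the sum of the root spaces whose roots are congruent to $-\alpha_i$ modulo the root lattice of $M$. This is an $M$-module on which the center of $M$ acts by scalars.

\begin{definition}
A \emph{chain of level $m\in\Z$} is an $M$-bundle $Q$ with $w(Q_G)=w$, together with nonzero sections $\varphi_i\in H^0(X,Q(V_i)(mH))$ for all $i\in J$. It defines the $\cO(mH)$-valued Higgs bundle $(Q_G,\varphi)$ with $\varphi=\sum_i\varphi_i$.
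\end{definition}

\begin{proposition}\label{prop:stable}
Let $(Q,\varphi)$ be a chain. Then $Q$ is semistable. The Higgs bundle $(Q_G,\varphi)$ is semistable (resp.\ stable) if $\langle\varpi_i,\mu(Q)\rangle\ge0$ (resp.\ $>0$) for all $i\in J$.
\end{proposition}

\begin{proof}
Let $\mathbf G$ be the automorphism group of $Q_G$ over $K$. Its parabolic $K$-subgroups correspond to the parabolic reductions of $Q_G$, because a rational section of a flag bundle is defined outside a finite set. Twisting $M$, $P_J$ and the opposite parabolic subgroup by $Q$ gives $K$-subgroups $\mathbf M$, $\mathbf P^+$ and $\mathbf P^-$ of $\mathbf G$.

By Lemma \ref{lem:flux}, $\mathbf P^+$ is a minimal parabolic $K$-subgroup. Hence $\mathbf M$ has no proper parabolic $K$-subgroup, and in particular $Q$ is semistable. The connected center $\mathbf S$ of $\mathbf M$ is split, so it is a maximal split torus of $\mathbf G$. The subgroup $\mathbf P^-$ is minimal as well. Its simple relative roots are the $-\alpha_i|_{\mathbf S}$ with $i\in J$, and their root spaces are the generic fibers of the $Q(V_i)$. Let $\mathbf U$ be the unipotent radical of $\mathbf P^-$. After trivializing $\cO(mH)$ over $K$, we regard $\varphi$ as an element of $\Lie\mathbf U$.

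We claim that every parabolic $K$-subgroup $\mathbf P'$ with $\varphi\in\Lie\mathbf P'$ contains $\mathbf P^-$. We use three facts from \cite[\S\S4, 5, 8]{BT65}. In characteristic zero, a unipotent $K$-subgroup of a reductive group lies in the unipotent radical of a minimal parabolic $K$-subgroup. Minimal parabolic $K$-subgroups are conjugate over $K$. Lastly, $\mathbf G(K)=\mathbf U(K)\,N_{\mathbf G}(\mathbf S)(K)\,\mathbf P^-(K)$.

Apply the first fact to the image of $\{\exp(t\varphi)\}$ in the Levi quotient of $\mathbf P'$. We find a minimal parabolic $K$-subgroup $\mathbf P''\subset\mathbf P'$ of $\mathbf G$ whose nilradical contains $\varphi$. By the other two facts, $\mathbf P''=un\mathbf P^-n^{-1}u^{-1}$ with $u\in\mathbf U(K)$ and $n\in N_{\mathbf G}(\mathbf S)(K)$. Thus
\[
\operatorname{Ad}(u^{-1})\varphi\in\Lie\mathbf U\cap\operatorname{Ad}(n)\Lie\mathbf U .
\]
This element has the same components as $\varphi$ in the simple relative root spaces, and all of them are nonzero. So $n^{-1}$ sends every simple root of $\mathbf U$ to a root of $\mathbf U$. Therefore $n$ is trivial in the relative Weyl group, and $\mathbf P''=\mathbf P^-$. This proves the claim.

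It follows that the only reductions to be tested are those given by the opposites of the $P_i$ with $i\in J$. Their adjoint bundles have degree $-\deg Q(\fp_i)$, and we conclude by \eqref{eq:degree}.
\end{proof}

Let $N\ge1$ be an integer with $N\rho_w\in\Lambda$.

\begin{theorem}\label{thm:quasi}
For each residue class modulo $N$, there are rational numbers $a_0\ge0$ and $b_0$ such that
\[
\kappa(\cO(mH),w)=-\frac{H^2}{2}|\rho_w|^2m^2+a_0m+b_0
\]
for all sufficiently large $m$ in that class. This value is attained by a stable Higgs bundle which comes from a chain with $\langle\alpha_i,\mu(Q)\rangle>0$ for all $i\in J$.
\end{theorem}

\begin{proof}
All levels below belong to the given residue class. Put $\mathcal C=\sum_{i\in J}\mathbb R_{\ge0}\,\omega_i$. The function $(\rho_w,\cdot)$ is nonnegative on $\mathcal C$, and its sublevel sets in $\mathcal C$ are bounded.

\medskip\noindent\textbf{Step 1: invariants of a chain.}
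For a chain of level $m$, put
\[
\lambda=m\rho_w-\mu(Q),\qquad \varepsilon=k(Q_G)+\frac{H^2}{2}|\mu(Q)|^2 .
\]
The bundle $Q(V_i)(mH)$ is semistable of slope $\langle\alpha_i,\lambda\rangle$ and has a nonzero section. Hence $\lambda\in\mathcal C$. By Lemma \ref{lem:bogomolov}, $\varepsilon\ge0$. We have
\begin{equation}\label{eq:ab}
k(Q_G)=-\frac{H^2}{2}|\rho_w|^2m^2+am+b,\qquad a=H^2(\rho_w,\lambda),\quad b=\varepsilon-\frac{H^2}{2}|\lambda|^2 .
\end{equation}

The cocharacter $N\rho_w$ is central in $M$, so we may use it to twist $Q$ by $\cO(H)$. This does not change the flux of $Q_G$, since $N\rho_w\in\Lambda$. For an irreducible module $V$ with a weight $\beta$, it twists $Q(V)$ by $\cO(\langle\beta,N\rho_w\rangle H)$. In particular, it twists each $Q(V_i)$ by $\cO(-NH)$. We obtain a bijection between chains of level $m$ and chains of level $m+N$. It preserves $\lambda$, and it preserves $\varepsilon$ by the last sentence of (F4). Hence the set of pairs $(a,b)$ which occur does not depend on $m$.

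\medskip\noindent\textbf{Step 2: the upper bound.}
Chains exist, because for $Q$ as in Proposition \ref{prop:levi} the bundles $Q(V_i)(mH)$ have nonzero sections when $m\gg0$. The vectors $\lambda$ lie in a fixed lattice, so only finitely many of them have $a$ below a given bound. Let $a_0$ be the least value of $a$. For chains with $a=a_0$, the number $b$ is bounded below, and it lies in a discrete set since $2h^\vee k\in\Z$. Let $b_0$ be its least value.

Take a chain with invariants $(a_0,b_0)$ and move it to level $m$. For $m\gg0$ we have $\langle\alpha_i,\mu(Q)\rangle=m-\langle\alpha_i,\lambda\rangle>0$ for all $i\in J$. By Proposition \ref{prop:stable} the associated Higgs bundle is stable, and by \eqref{eq:ab} it has the stated instanton number.

\medskip\noindent\textbf{Step 3: the lower bound.}
Let $m\ge1$, and let $(E,\theta)$ be a semistable $\cO(mH)$-valued Higgs bundle of flux $w$ with
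\begin{equation}\label{eq:small}
k(E)\le-\frac{H^2}{2}|\rho_w|^2m^2+a_0m+b_0 .
\end{equation}
We show that equality holds if $m$ is large. Let $Q$ be the Levi bundle of the canonical reduction, and put $\mu=\mu(Q)$ and $\lambda=m\rho_w-\mu$. By Lemmas \ref{lem:flux} and \ref{lem:gap}, both $\mu$ and $\lambda$ lie in $\mathcal C$. Hence
\[
m^2|\rho_w|^2-|\mu|^2=(\lambda,m\rho_w+\mu)\ge m(\lambda,\rho_w).
\]
Together with Lemma \ref{lem:bogomolov} and \eqref{eq:small}, this gives $H^2(\lambda,\rho_w)\le2a_0+2|b_0|$. So $\lambda$ is bounded independently of $m$ and of $(E,\theta)$. For $m\gg0$ we therefore have $\langle\alpha_i,\mu\rangle>m/2$ for all $i\in J$. In particular, the canonical reduction is a reduction to $P_J$.

Let $\fg=\bigoplus_n\fg_n$ be the grading defined by $\rho_w$. The subspaces $\fg_{\ge n}$ are $P_J$-submodules, and $\fg_{-1}=\bigoplus_{i\in J}V_i$. For $n\le-2$, the bundle $Q(\fg_n)(mH)$ is a sum of semistable bundles of negative slope, so it has no nonzero section. Thus $\theta$ takes values in $\fg_{\ge-1}$, and it induces sections $\varphi_i$ of $Q(V_i)(mH)$. If $\varphi_i=0$, then $\theta$ takes values in $\fp_i$, contrary to Lemma \ref{lem:gap}. So $(Q,\varphi)$ is a chain of level $m$.

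Since $k(Q_G)\le k(E)$, the invariants of this chain satisfy $am+b\le a_0m+b_0$. Here $b\ge-H^2|\lambda|^2/2$ is bounded below independently of $m$, and the possible values of $a$ do not accumulate at $a_0$. For $m\gg0$ this forces $a=a_0$, and then $b\ge b_0$. Hence equality holds in \eqref{eq:small}.
\end{proof}

\section{Surfaces with Cyclic Picard Group}

In this section, we assume that $\Pic(X)=\Z H$. Then $H_1(X,\Z)=0$, and the Lefschetz theorem on $(1,1)$-classes shows that $H$ is primitive in the lattice $H^2(X,\Z)$. The $\varpi_i$ separate the elements of $\pi_1G$. It follows that the algebraic classes in $H^2(X,\pi_1G)=H^2(X,\Z)\otimes\pi_1G$ are exactly the $H\otimes\gamma$.

Each coset of $\Lambda$ in the coweight lattice contains exactly one element $\omega$ which is zero or minuscule, that is, which satisfies $\langle\alpha,\omega\rangle\in\{0,1\}$ for all positive roots $\alpha$. It is minimal among dominant coweights: if $\beta$ is a nonzero sum of simple coroots, then $\omega-\beta$ is not dominant. See \cite[Ch.~VI]{Bou68} or \cite[\S13, Exercise 13]{Hum72}.

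\begin{theorem}\label{thm:exact}
Let $m\ge1$ and $\gamma\in\pi_1G$, and let $\omega$ be the zero or minuscule coweight in the coset $m\rho-\gamma$. Every semistable $\cO(mH)$-valued $G$-Higgs bundle $(E,\theta)$ of flux $H\otimes\gamma$ satisfies
\[
k(E)\ge-\frac{H^2}{2}|m\rho-\omega|^2 .
\]
If $H$ is effective, equality is attained. It is then attained by a stable Higgs bundle, except possibly when $\fg=\mathfrak{sl}_2$, $m=1$ and $\omega\ne0$.
\end{theorem}

\begin{proof}
Put $\mu_0=m\rho-\omega$. This is a dominant element of $X_*(T)$ whose class is $\gamma$. Suppose that the canonical reduction of $E$ is a reduction to $P_J$ with slope vector $\mu$, and put $\lambda=m\rho-\mu$. By Lemma \ref{lem:gap}, $\lambda$ is dominant.

If $i\notin J$, then $\langle\alpha_i,\lambda\rangle=m\ge1$. If $i\in J$, then by Lemma \ref{lem:flux} the classes $\langle\varpi_i,\mu\rangle H$ and $\langle\varpi_i,\mu_0\rangle H$ agree in $H^2(X,\Q/\Z)$. Since $H$ is primitive,
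\[
\langle\varpi_i,\lambda-\omega\rangle=\langle\varpi_i,\mu_0-\mu\rangle\in\Z .
\]
Lemma \ref{lem:rounding} below now shows that $\mu_0-\mu=\lambda-\omega$ is a nonnegative combination of simple coroots. As $\mu_0+\mu$ is dominant,
\begin{equation}\label{eq:norms}
|\mu_0|^2-|\mu|^2=(\mu_0-\mu,\mu_0+\mu)\ge0 ,
\end{equation}
and the inequality follows from Lemma \ref{lem:bogomolov}.

Assume that $H$ is effective. Let $Q$ be the $T$-bundle obtained from $\cO(H)$ through the cocharacter $\mu_0$. Then $Q_G$ has flux $H\otimes\gamma$, and $k(Q_G)=-H^2|\mu_0|^2/2$ by \eqref{eq:killing}. The line bundle $Q(V_i)(mH)=\cO(\langle\alpha_i,\omega\rangle H)$ is $\cO$ or $\cO(H)$, so it has a nonzero section. These sections make $Q$ a chain of level $m$. By Proposition \ref{prop:stable}, the associated Higgs bundle is semistable, and it is stable if $\mu_0\ne0$. Finally, $\mu_0=0$ means that $m=1$ and $\omega=\rho$, and $\rho$ is minuscule only for $\mathfrak{sl}_2$.
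\end{proof}

If $\lambda$ were a coweight congruent to $\omega$, the next lemma would be the usual minimality of $\omega$. The point is that the slope vector is only rational, and that we have no congruence at the nodes of the Levi subgroup.

\begin{lemma}\label{lem:rounding}
Let $\omega$ be zero or minuscule, and let $\lambda=\omega+\sum_ic_i\alpha_i^\vee\in\fa$ be dominant. Suppose that for each $i$ we have $c_i\in\Z$ or $\langle\alpha_i,\lambda\rangle\ge1$. Then $c_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
Put $n_i=\min(\lfloor c_i\rfloor,0)$ and $\lambda'=\omega+\sum_in_i\alpha_i^\vee$. We check that the coweight $\lambda'$ is dominant, using that $\langle\alpha_i,\alpha_j^\vee\rangle\le0$ for $i\ne j$.

If $n_i=0$, then $\langle\alpha_i,\lambda'\rangle\ge\langle\alpha_i,\omega\rangle\ge0$, because all $n_j\le0$. If $n_i<0$, then $n_i=\lfloor c_i\rfloor$. Since $c_j-n_j\ge0$ for all $j$, we get
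\[
\langle\alpha_i,\lambda'\rangle\ge\langle\alpha_i,\lambda\rangle-2(c_i-\lfloor c_i\rfloor).
\]
The right side is nonnegative if $c_i\in\Z$, and it is greater than $-1$ if $\langle\alpha_i,\lambda\rangle\ge1$. The left side is an integer, so it is nonnegative in both cases.

By the minimality of $\omega$, all $n_i$ vanish. This means that all $c_i$ are nonnegative.
\end{proof}

\begin{remark}\label{rmk:table}
The coefficients of $|m\rho-\omega|^2=m^2|\rho|^2-2m(\rho,\omega)+|\omega|^2$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{type}&|\rho|^2&\bigl(2(\rho,\omega),\,|\omega|^2\bigr)\text{ for }\omega\ne0\\ \hline
A_{r-1}&r(r^2-1)/12&\bigl(j(r-j),\ j(r-j)/r\bigr),\quad 0<j<r\\
B_n&n(n+1)(2n+1)/6&(2n,\ 1)\\
C_n&n(4n^2-1)/6&(n^2,\ n/2)\\
D_n&n(n-1)(2n-1)/6&(2n-2,\ 1),\quad \bigl(n(n-1)/2,\ n/4\bigr)\\
E_6&78&(16,\ 4/3)\\
E_7&399/2&(27,\ 3/2)\\
E_8,\ F_4,\ G_2&620,\ 78,\ 14&\text{none}
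\end{array}
\]
For instance, take $\cL=K_X$ on a very general quintic surface. The least instanton number is $-1550$ for $E_8$. For the adjoint group of type $E_6$, it is $-195$ when the flux is zero, and $-475/3$ for each of the two other algebraic fluxes.
\end{remark}

\section{Chern Classes of Higgs and Co-Higgs Sheaves}

We now take $G=\PGL_r$ with $r\ge2$. A Higgs sheaf is a torsion-free sheaf $\cE$ with a map $\theta:\cE\to\cE\otimes\cL$. Slope and Gieseker (semi)stability are tested on saturated $\theta$-invariant subsheaves. Put $\Delta(\cE)=2rc_2-(r-1)c_1^2$.

If $(\cE,\theta)$ is slope semistable of rank $r$, then so is its double dual, and $\Delta(\cE)\ge\Delta(\cE^{\vee\vee})$. The associated $\PGL_r$-Higgs bundle is semistable. Its flux is $c_1(\cE)$ modulo $r$, and its instanton number is $\Delta(\cE^{\vee\vee})/2r$. Hence
\begin{equation}\label{eq:sheaf bound}
\Delta(\cE)\ge2r\,\kappa(\cL,\,c_1(\cE)\bmod r).
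\end{equation}

\subsection{Higgs Sheaves}

\begin{lemma}\label{lem:points}
Let $\cL_1,\dots,\cL_r$ be line bundles with nonzero maps $\cL_i\to\cL_{i+1}\otimes\cL$ for $i<r$. Suppose that their degrees are nonincreasing and not all equal. Then for every $c_2\ge c_2(\bigoplus_i\cL_i)$ there is a slope stable Higgs sheaf of rank $r$ with Chern classes $\sum_ic_1(\cL_i)$ and $c_2$.
\end{lemma}

\begin{proof}
Let $Z\subset X$ be a finite subscheme of length $c_2-c_2(\bigoplus_i\cL_i)$. The given maps define a Higgs field on
\[
\cE=(\cI_Z\otimes\cL_1)\oplus\cL_2\oplus\dots\oplus\cL_r .
\]
At the generic point it is a single nilpotent Jordan block. So the nonzero proper saturated invariant subsheaves are the sums $\cL_i\oplus\dots\oplus\cL_r$ with $i\ge2$. Each has smaller slope than $\cE$.
\end{proof}

\begin{theorem}\label{thm:sheaves}
Assume that $\Pic(X)=\Z H$ with $H$ effective, and let $\cL=\cO(mH)$ with $m\ge1$. For invariants $(r,cH,c_2)$, the following are equivalent:
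\begin{enumerate}
\item there is a Gieseker semistable Higgs sheaf;
\item there is a slope semistable Higgs sheaf;
\item the inequality \eqref{eq:main} holds.
\end{enumerate}
If they hold and $(r,m,j)\ne(2,1,1)$, then there is a slope stable Higgs sheaf.
\end{theorem}

\begin{proof}
Write $c+m\binom r2=rt+j$, and put
\[
d_i=\begin{cases}t-m(i-1)&\text{if }1\le i\le r-j,\\ t-m(i-1)+1&\text{if }r-j<i\le r.\end{cases}
\]
Then $\sum_id_i=c$. As a coweight of $\PGL_r$, the vector $(d_i)$ equals $m\rho-\omega$, where $\omega=\omega_{r-j}$ for $j>0$ and $\omega=0$ for $j=0$. So this $\omega$ is the one which Theorem \ref{thm:exact} attaches to the flux $cH$. The bundle $\cE_0=\bigoplus_i\cO(d_iH)$ has
\[
\Delta(\cE_0)=-rH^2|m\rho-\omega|^2,
\]
which is the right side of \eqref{eq:main} by Remark \ref{rmk:table}. Thus (2) implies (3), by \eqref{eq:sheaf bound} and Theorem \ref{thm:exact}. Clearly (1) implies (2).

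Assume (3), so that $c_2\ge c_2(\cE_0)$. Each $d_{i+1}+m-d_i$ is $0$ or $1$, so there are nonzero maps $\cO(d_iH)\to\cO(d_{i+1}H)\otimes\cL$. Unless all $d_i$ are equal, Lemma \ref{lem:points} gives a slope stable Higgs sheaf.

The $d_i$ are all equal only if $(r,m,j)=(2,1,1)$. In that case, choose a curve in $|H|$ and a subscheme $Z$ of it with length $c_2-c_2(\cE_0)$. The equation of the curve is a map $\cO(tH)\to\cI_Z(tH)\otimes\cL$, which defines a Higgs field on $\cO(tH)\oplus\cI_Z(tH)$. The only saturated invariant subsheaf of rank one is $\cI_Z(tH)$, so this Higgs sheaf is Gieseker semistable.
\end{proof}

\begin{theorem}\label{thm:any surface}
Let $(X,H)$ be any polarized surface, and fix $r$. There is an integer $m_0$ with the following property. Let $m\ge m_0$, and let $c_1\in H^2(X,\Z)$ be the class of a line bundle. A slope semistable $\cO(mH)$-valued Higgs sheaf with invariants $(r,c_1,c_2)$ exists if and only if
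\[
c_2\ge\min c_2(\cL_1\oplus\dots\oplus\cL_r).
\]
Here the minimum is over all sequences of line bundles of strictly decreasing degrees such that $\sum_ic_1(\cL_i)=c_1$ and $\Hom(\cL_i,\cL_{i+1}(mH))\ne0$ for $i<r$. In that case there is also a slope stable Higgs sheaf.
\end{theorem}

\begin{proof}
There are finitely many fluxes, so we can choose $m_0$ such that Theorem \ref{thm:quasi} holds for all of them when $m\ge m_0$. The flux $w=c_1\bmod r$ is algebraic. A minimizing chain therefore comes from a sum of line bundles $\bigoplus_i\cL_i$ with strictly decreasing degrees and with nonzero maps $\cL_i\to\cL_{i+1}(mH)$.

The first Chern class of this sum is $c_1+rx$ for some $x\in H^2(X,\Z)$. The class $x$ has type $(1,1)$, so after a twist we may assume that $x=0$. Now $\Delta(\bigoplus_i\cL_i)=2r\kappa(\cO(mH),w)$, and the theorem follows from \eqref{eq:sheaf bound} and Lemma \ref{lem:points}.
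\end{proof}

\subsection{Co-Higgs Sheaves on the Plane}

A co-Higgs sheaf on $\PP^2$ is a torsion-free sheaf with a map $\theta:\cE\to\cE\otimes T_{\PP^2}$ such that $\theta\wedge\theta=0$. Let $H$ be a line. Since $T_{\PP^2}$ has slope $3/2$, the argument of Lemma \ref{lem:gap} only bounds the gaps by $3/2$. We round this down by passing to the splitting type.

\begin{theorem}\label{thm:coHiggs}
A slope semistable co-Higgs sheaf on $\PP^2$ with invariants $(r,cH,c_2)$ exists if and only if \eqref{eq:main} holds with $m=1$. The same is true for Gieseker semistability.
\end{theorem}

\begin{proof}
Composing an $\cO(1)$-valued Higgs field with a nonzero map $\cO(1)\to T_{\PP^2}$ gives a co-Higgs field with the same saturated invariant subsheaves. So the condition is sufficient by Theorem \ref{thm:sheaves}.

Conversely, let $(\cE,\theta)$ be slope semistable. We may replace $\cE$ by its double dual. Let $e_1\ge\dots\ge e_r$ be its splitting type on a general line, and suppose that $e_i-e_{i+1}\ge2$ for some $i$. By the Grauert--M\"ulich--Spindler theorem in the form \cite[Ch.~II, Theorem 2.1.4]{OSS80}, there is a saturated subsheaf $\cF\subset\cE$ whose restriction to a general line is $\bigoplus_{s\le i}\cO(e_s)$. Restriction to such a line shows that $\mu_{\min}(\cF)\ge e_i$ and $\mu_{\max}(\cE/\cF)\le e_{i+1}$. Tensor products of semistable sheaves are semistable \cite[Theorem 3.1.4]{HL10}, so
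\[
\mu_{\max}\bigl((\cE/\cF)\otimes T_{\PP^2}\bigr)\le e_{i+1}+\tfrac32<\mu_{\min}(\cF).
\]
Thus $\cF$ is $\theta$-invariant. But $\mu(\cF)>\mu(\cE)$, a contradiction.

Regard $e=(e_i)$ as a coweight of $\PGL_r$, and let $\mu_0=\rho-\omega$ be the vector $(d_i)$ from the proof of Theorem \ref{thm:sheaves} for $m=1$. We have shown that $\rho-e$ is dominant. It is congruent to $\omega$ modulo $\Lambda$, since $\sum_ie_i=c$. By Lemma \ref{lem:rounding}, $\mu_0-e$ is a nonnegative combination of simple coroots.

Let $\mu$ be the slope vector of the Harder--Narasimhan filtration of $\cE$. A subsheaf of rank $i$ has degree at most $e_1+\dots+e_i$, so $e-\mu$ is also a nonnegative combination of simple coroots. Hence $|\mu|\le|\mu_0|$, as in \eqref{eq:norms}. Lemma \ref{lem:bogomolov} gives $\Delta(\cE)\ge-r|\mu_0|^2$, which is \eqref{eq:main} with $m=1$.
\end{proof}

\end{document}
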